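\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,fullpage,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cE}{{\mathcal E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{Sampling the harmonic measure of any domain in logarithmically many steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
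We construct a random walk that simulates Brownian motion in an arbitrary bounded domain in $\RR^d$ until it is $\ve$-close to the boundary, and takes $O(\log 1/\ve)$ steps on average. For $d\ge3$, where the Walk on Spheres may need of order $(1/\ve)^{2-4/d}$ steps, the walk jumps to equipotential surfaces of image charges. The charges are tabulated once, in time linear in the size of the octree of the boundary, and a step costs $O(\log1/\ve)$ operations. In the plane no table is needed. For $d\geq 3$ we also show that the Walk on Spheres is optimal on every domain among algorithms that only see distance estimates.
\end{abstract}

\maketitle

\section{Introduction}

Brownian motion started at a point $x$ of a bounded domain $\Om\subset\RR^d$ leaves the domain at a random point, whose law is the \emph{harmonic measure} at $x$. Averaging boundary values over samples from this law solves the Dirichlet problem at $x$. We are interested in how fast such samples can be produced when nothing is assumed about the boundary.

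The standard method is Muller's \emph{Walk on Spheres (WoS)} \cite{Muller}, which repeatedly jumps to a uniform point of a sphere whose radius is a fixed fraction of the distance to $\partial\Om$. It comes within $\ve$ of the boundary after $O(\log1/\ve)$ steps in convex domains (Motoo \cite{Motoo}) and under certain cone conditions (Mikhailov \cite{Mikhailov}). Binder and Braverman \cite{BB} found the sharp rates for \emph{$\alpha$-thick} domains, those whose complement has $(d-\alpha)$-dimensional Hausdorff content at least $cr^{d-\alpha}$ in each boundary ball of radius $r<1$. The rate is $\log 1/\ve$ for $\alpha<2$, $\log^21/\ve$ for $\alpha=2$, and $(1/\ve)^{2-4/\alpha}$ for $\alpha>2$. Arbitrary domains correspond to $\alpha=d$. The walk is slowed down by small obstacles, which Brownian motion rarely hits but which keep the spheres small.

Other shapes have been used for the jumps, for example rectangles \cite{DL}, and moving spheres obtained by the method of images \cite{DH}. Domains with many small obstacles are treated in \cite{MSCG}, where the solution is averaged over a Poisson family of obstacles. To our knowledge, the bounds of \cite{BB} have remained the best ones for an arbitrary given domain.

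We show that the logarithmic rate can be attained in all domains and in all dimensions. We also show that for $d\ge3$ it cannot be attained by measuring distances alone.

\subsection{The sampling problem}

Throughout, $\Om$ is a domain in $Q_0=[0,1]^d$, $K=\RR^d\setminus\Om$, $\rho(y)=\dist(y,K)$, and $0<\ve<1/2$. Let $B_t$ be Brownian motion started at $x\in\Om$, and let $\tau_K$ be its hitting time of $K$. An \emph{$\ve$-sample} from $x$ is a random point distributed as $B_\tau$, where $\tau$ is a stopping time, possibly using independent randomness, such that
$$\tau\le\tau_K\qquad\text{and}\qquad \rho(B_\tau)\le\ve .$$
This is the guarantee that the WoS provides. In particular $\EE[\varphi(B_\tau)]=\varphi(x)$ holds exactly for every $\varphi\in C(\overline\Om)$ harmonic in $\Om$.

As in \cite{BB}, we disregard rounding. Arithmetic operations, comparisons, elementary functions, memory accesses and uniform random numbers have unit cost. We consider three kinds of queries to the domain. A \emph{$\beta$-estimate}, $0<\beta<1$, is a function between $\beta\rho$ and $\rho$ which can be evaluated at any point. The WoS jumps by one half of such an estimate. A \emph{nearest point query} returns a point of $K$ closest to a given point. A \emph{cube test} tells whether a closed dyadic subcube of $Q_0$ meets $K$. It amounts to one distance computation in the maximum norm.

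\subsection{Results}

Let $\de$ be the largest power of $1/2$ with $3\sqrt d\,\de\le\ve$. A \emph{cube} will mean a closed dyadic subcube $Q$ of $Q_0$ of side $\ell(Q)\ge\de$, and a \emph{$\de$-cube} is one of side $\de$. We write $z_Q$ for the center of $Q$ and $tQ$ for its concentric dilate. A cube is \emph{marked} if it meets $K$. For $d\ge3$ let
$$U^\sigma(y)=\int\frac{d\sigma(z)}{|y-z|^{d-2}},\qquad \capa F=\sup\{\sigma(F):\ \supp\sigma\subset F,\ U^\sigma\le1\}.$$

\begin{definition}
Let $d\ge3$ and $\kappa>0$. A marked cube $Q$ is \emph{$\kappa$-thin} if $\capa(K\cap3Q)<\kappa\,\ell(Q)^{d-2}$. A \emph{$\kappa$-skeleton} of $\Om$ is a family $\cS$ of marked cubes of side greater than $\de$ which is closed under passing to parents and contains all $\kappa$-thin cubes of side greater than $\de$.
\end{definition}

One does not have to compute capacities to find a skeleton.
\begin{enumerate}
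\item For every domain, the cubes of side greater than $\de$ that meet $\partial\Om$ form a skeleton with $\kappa=\kappa(d)$, since the other marked cubes of these sizes lie in $K$. We call it the \emph{boundary octree}.
\item If $\Om$ is $\alpha$-thick with $\alpha<2$, then by Frostman's lemma the empty family is a skeleton.
\item Let $\Om$ be $(0,1)^d$ with $N$ closed balls removed. The cubes $Q$ of side greater than $\de$ that meet a ball of diameter at most $\ell(Q)$ form a skeleton with $\kappa=\kappa(d)$. It has $O(N\log1/\ve)$ members.
\end{enumerate}

Our main result concerns an algorithm which we call the \emph{Walk on Equipotentials}.

\begin{theorem}\label{thm:main}
Let $d\ge3$, and let $\Om\subset Q_0$ be any domain, given with a $\kappa$-skeleton $\cS$. With $O(1+|\cS|)$ operations and cube tests one can build a table with the following property. From every $x\in\Om$, the Walk on Equipotentials using this table returns an $\ve$-sample after an expected number $O(\log1/\ve)$ of steps. Each step takes an expected number $O(\log1/\ve)$ of operations and cube tests. The constants depend only on $d$ and $\kappa$.
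\end{theorem}

The table does not depend on $x$, and no boundary value problem is solved to build it. The entry of a cube is given by an explicit formula in the entries of its children, so altering $K$ inside one $\de$-cube changes only $O(\log 1/\ve)$ entries. We have not tried to make the constants small.

\begin{corollary}\label{cor:main}
Let $d\ge3$. With constants depending only on $d$, an $\ve$-sample from any point can be produced in expected time $O(\log^21/\ve)$, with no further access to the domain,
\begin{enumerate}
\item in an arbitrary domain, after preprocessing linear in the size of its boundary octree;
\item in $(0,1)^d$ with any $N$ disjoint closed balls inside it removed, after preprocessing in time $O(N\log1/\ve)$.
\end{enumerate}
\end{corollary}

In the plane the rate $\log^21/\ve$ of the WoS can be improved with no preprocessing.

\begin{theorem}\label{thm:plane}
There is an algorithm which, for every domain $\Om\subset[0,1]^2$ and every $x\in\Om$, returns an $\ve$-sample using an expected number $O(\log1/\ve)$ of operations and nearest point queries. The constant is absolute.
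\end{theorem}

This is impossible in higher dimensions.

\begin{theorem}\label{thm:lower}
Let $d\ge3$.
\begin{enumerate}[(a)]
\item Suppose that a randomized algorithm sees the domain only through a $\beta$-estimate, and returns an $\ve$-sample for all domains and all $\beta$-estimates. Then for \emph{every} $\Om$ and $x\in\Om$, when given the estimate $\beta\rho$, it makes on average at least $c\,\EE[T_{4\ve}]-1$ queries. Here $T_{4\ve}$ is the number of steps of the WoS from $x$ with tolerance $4\ve$, and $c=c(d,\beta)>0$.
\item There are $c,\eta>0$, depending only on $d$, such that for all small $\ve$ the following holds with some $N\asymp\ve^{2-d}$. Suppose that an algorithm uses only nearest point queries and cube tests, and that on every domain as in Corollary \ref{cor:main}(2) its output is within total variation distance $\eta$ of an $\ve$-sample. Then on one of these domains it makes on average at least $c\,(1/\ve)^{2-4/d}\asymp N^{2/d}$ queries.
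\end{enumerate}
\end{theorem}

By part (a), for $d\ge3$ any lower bound for the WoS is a lower bound for all algorithms that use the same information. Part (b) shows that the table reduces the worst-case cost of a sample exponentially.

The idea behind Theorem \ref{thm:main} is to place a positive charge at the current point and negative charges on the nearby obstacles. A level set of the total potential bounds a ball with holes around the obstacles, and the Green function of this region is known exactly. The charges need only be of the right order of magnitude. The ball can be enlarged until Brownian motion has a definite chance of hitting an obstacle in it, and a counting argument shows that there can be only $O(\log 1/\ve)$ such steps.

Section \ref{sec:upper} defines the walks and proves the upper bounds, assuming two lemmas on the image charges. These are proved in Section \ref{sec:estimates}. Section \ref{sec:lower} contains the lower bounds.

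\section{Upper bounds: image charges}\label{sec:upper}

Except in Section \ref{sec:plane}, we assume $d\ge3$. Constants, including those implicit in $\lesssim$ and $\asymp$, depend only on $d$ and $\kappa$. We write $\|\mu\|$ for the total mass of $\mu$, and $m=1+\log_21/\de\asymp\log1/\ve$ for the number of generations of cubes.

\subsection{Construction of the auxiliary measures}

A marked cube that is not in $\cS$ will be called \emph{solid}. For a marked cube $Q$, let $\cT(Q)$ be the smallest family that contains $Q$ and contains the marked children of each of its members that lies in $\cS$. This is a tree whose leaves are its solid members. The leaves have disjoint interiors, and every marked $\de$-cube in $Q$ lies in a leaf.

We attach a number $a(Q)\in(0,1]$ and a measure $\mu_Q$ to each marked cube. If $Q$ is solid, then $a(Q)=1$ and $\mu_Q$ is the point mass $\ell(Q)^{d-2}$ at $z_Q$. If $Q\in\cS$, then
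\begin{equation}\label{eq:rec}
s=2^{2-d}\sum_{Q'}a(Q'),\qquad a(Q)=\frac{s}{1+s},\qquad \mu_Q=(1-a(Q))\sum_{Q'}\mu_{Q'},
\end{equation}
where $Q'$ runs over the marked children of $Q$. This is the series--parallel rule for the capacity of a tree (see \cite{Lyons}). The comparison of such capacities with Euclidean ones is due to Benjamini and Peres \cite{BP} and to Pemantle and Peres \cite{PP}.

The \emph{table} is the tree $\cS$, with each $Q\in\cS$ holding $a(Q)$ and the moments of $\mu_Q$ about $z_Q$ of order at most $d$. By \eqref{eq:rec} and the binomial formula, these numbers are obtained from those of the children in $O(1)$ operations. Thus the table is built in time $O(1+|\cS|)$.

\begin{lemma}\label{lem:tree}
Let $Q$ be marked, and put $\Lambda=2d^{(d-2)/2}$. Then
\begin{enumerate}
\item $\|\mu_Q\|=a(Q)\ell(Q)^{d-2}$;
\item $\sum_{P\in\cT(Q)}\mu_Q(P)^2\ell(P)^{2-d}=\|\mu_Q\|$;
\item $\Lambda U^{\mu_Q}\ge1$ on every leaf of $\cT(Q)$.
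\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows by induction, since $(1-a(Q))s=a(Q)$. For $P\in\cT(Q)$ we have
\begin{equation}\label{eq:v}
\mu_Q|_P=v(P)\mu_P,\qquad v(P)=\prod_{P\subsetneq R\subset Q}(1-a(R)),
\end{equation}
so $\mu_Q(P)\ell(P)^{2-d}=v(P)a(P)$. Along the branch from $Q$ to a leaf $L$ these terms telescope. Since $a(L)=1$, we get
\begin{equation}\label{eq:branch}
\sum_{L\subset P\subset Q}\mu_Q(P)\ell(P)^{2-d}=1.
\end{equation}
Multiplying by $\mu_Q(L)$ and summing over $L$ gives the second statement.

Let $y\in L$ and $z\in Q$, and let $P_*$ be the smallest cube of the branch that contains $z$. Then $|y-z|\le\sqrt d\,\ell(P_*)$, and so
$$\sum_{L\subset P\subset Q}\ell(P)^{2-d}\one_P(z)\le2\ell(P_*)^{2-d}\le\Lambda|y-z|^{2-d}.$$
Integrating against $\mu_Q$ and using \eqref{eq:branch} gives the third statement.
\end{proof}

\subsection{The Walk on Equipotentials}\label{sec:walk}

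Let $K_\de$ be the union of $K$ and the marked $\de$-cubes. A point $x\in\Om$ is \emph{terminal} if $x\in5P$ for some marked $\de$-cube $P$. In that case $\rho(x)\le3\sqrt d\,\de\le\ve$.

Fix a non-terminal $x\in\Om$. A \emph{Whitney cube} is a maximal cube $Q$ with $x\notin5Q$. Each marked $\de$-cube lies in exactly one of them. The fivefold dilate of the parent of a Whitney cube $Q$ contains $x$. Hence there are $O(1)$ Whitney cubes of each size, and
\begin{equation}\label{eq:whitney}
|y-x|\ge2\ell(Q)\ \text{ for }y\in Q,\qquad \ell(Q)/2\le|y-x|\le8\sqrt d\,\ell(Q)\ \text{ for }y\in4Q .
\end{equation}
Let $\cW(t)$ be the family of marked Whitney cubes of side at most $t$. The \emph{radius} $r=r(x)$ is the largest of the numbers $\de/2,\de,2\de,\dots,1$ for which
\begin{equation}\label{eq:radius}
\sum_{Q\in\cW(r)}a(Q)\le\theta:=\frac1{16\Lambda(9\sqrt d)^{d-2}} .
\end{equation}
It exists because $\cW(\de/2)$ is empty. The sum plays the role of a partial sum of Wiener's series at $x$. Define
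$$\nu=\Lambda\sum_{Q\in\cW(r)}\ell(Q)^{2-d}\mu_Q,\qquad g(y)=|y-x|^{2-d},\qquad H=r^{2-d}+U^\nu,\qquad u=g/H .$$
Then $\|\nu\|\le\Lambda\theta\le1/16$. The function $u$ is continuous with values in $[0,\infty]$. It is infinite at $x$ and vanishes at the atoms of $\nu$. For $1\le\la\le2$ put $D_\la=\{u>\la\}$.

\begin{claim}\label{cl:domain}
We have $u<1/2$ on the leaves of $\cT(Q)$ for all $Q\in\cW(r)$. The set $D_\la$ is a domain containing $x$, and $\overline{D_\la}\subset\Om\setminus K_\de$. Up to normalization, its Green function with pole $x$ is $g-\la H$.
\end{claim}

\begin{proof}
On such a leaf $g\le\ell(Q)^{2-d}/2$ by \eqref{eq:whitney}, and $H>\ell(Q)^{2-d}$ by Lemma \ref{lem:tree}. This is the first statement.

Since $u(y)\le(r/|y-x|)^{d-2}$, the open set $D_\la$ is bounded. The function $g-\la H$ is positive and harmonic in $D_\la\setminus\{x\}$, and vanishes on $\partial D_\la$. By the maximum principle every component of $D_\la$ contains $x$. So $D_\la$ is connected and $g-\la H$ is its Green function.

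A marked $\de$-cube lies either in one of the above leaves or in a Whitney cube of side at least $2r$. In the second case it is at distance at least $4r$ from $x$. In both cases $u<1/2$ on it. The marked $\de$-cubes cover $K\cap Q_0$, which contains $\partial Q_0$. Hence the connected set $\overline{D_\la}$ lies in $\Om\setminus K_\de$.
\end{proof}

A \emph{step} from $x$ consists of choosing $\la$ with the density $p(\la)=6(\la-1)(2-\la)\one_{[1,2]}(\la)$, and moving to the point $X'$ where Brownian motion from $x$ leaves $D_\la$. The random level makes the law of $X'$ absolutely continuous. Let $\gamma=1/((d-2)|S^{d-1}|)$ and
$$\psi=\int(g-\la H)_+\,p(\la)\,d\la .$$

\begin{claim}\label{cl:density}
For every smooth function $\varphi$,
\begin{equation}\label{eq:green}
\EE[\varphi(X')]=\varphi(x)+\gamma\int\psi\,\Delta\varphi\,dy .
\end{equation}
The point $X'$ has the following density, understood to be zero unless $1<u<2$:
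\begin{equation}\label{eq:density}
f=\gamma\,u\,p(u)\,\frac{|\nabla g-u\nabla H|^2}{g}.
\end{equation}
\end{claim}

\begin{proof}
Equation \eqref{eq:green} is Green's formula in $D_\la$, averaged over $\la$. We have $\psi=HF(u)$, where $F(t)=\int(t-\la)_+p(\la)\,d\la$ is $C^2$ and $F''=p$. The function $\psi$ has compact support, vanishes near the atoms of $\nu$, and equals $g-\frac32H$ near $x$. Away from $x$ and the atoms, $H$ and $Hu$ are harmonic, so that $\gamma\Delta\psi=\gamma HF''(u)|\nabla u|^2=f$. Thus the distribution $\gamma\Delta\psi$ is $f$ minus the unit mass at $x$, and \eqref{eq:green} becomes $\EE[\varphi(X')]=\int\varphi f$.
\end{proof}

The algorithm is as follows.

\medskip
\begin{tabular}{|l|}
\hline
{\bf WalkOnEquipotentials}($X_0$, $\ve$)\\
$j:=0$;\\
{\bf while} $X_j$ is not terminal {\bf do}\\
\qquad find $r$ and $\cW(r)$ for $x=X_j$ from \eqref{eq:radius};\\
\qquad draw $X_{j+1}$ from the density \eqref{eq:density};\\
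\qquad $j:=j+1$;\\
{\bf return} $X_j$\\
\hline
\end{tabular}
\medskip

Let $T$ be the number of steps. Using one Brownian motion and independent levels $\la$, we realize the walk as $X_j=B_{\tau_j}$ with increasing stopping times $\tau_j$. By Claim \ref{cl:domain}, the Brownian path does not meet $K_\de$ during any step. In particular, if $T$ is almost surely finite, then $X_T$ is an $\ve$-sample.

\subsection{Logarithmic convergence: the case $d\ge3$}\label{sec:count}

We need two lemmas, both proved in Section \ref{sec:estimates}. The first says that the radius is not too small.

\begin{lemma}\label{lem:hit}
There are constants $A,c_1>0$ such that for every non-terminal $x$, the point $Z$ where Brownian motion from $x$ first hits $K_\de$ satisfies $\PP[\,|Z-x|\le Ar(x)]\ge c_1$.
\end{lemma}

\begin{lemma}\label{lem:cost}
Given the table and $x$, one can decide whether $x$ is terminal, and if it is not, draw a point with density exactly $f$, using an expected number $O(m)$ of operations and cube tests.
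\end{lemma}

By Lemma \ref{lem:hit}, a fixed proportion of the steps are made within a bounded number of radii from the point $Z$. We now show that no point can be so close to many steps. Put $A'=A+\sqrt d$, and for $z\in Q_0$ let
$$N_z=\#\{j<T:\ |X_j-z|\le A'r(X_j)\}.$$

\begin{claim}\label{cl:visits}
There is a constant $c_2>0$ such that $\EE[e^{c_2N_z}]\lesssim\de^{-1/2}$ for all $z\in Q_0$.
\end{claim}

\begin{proof}
Let $\Phi(y)=(|y-z|^2+\de^2)^{-1/4}$. Since $d\ge3$,
$$\Delta\Phi=-\frac d2\,\Phi^5+\frac54\,|y-z|^2\Phi^9\le-\frac14\,\Phi^5 .$$
By \eqref{eq:green}, $\EE[\Phi(X')]\le\Phi(x)$ for every step.

Suppose that $|x-z|\le A'r$. Put $R=\Phi(x)^{-2}$ and $t=R/(8A'+16)$. Since $\de\le2r$, we have $R\le(A'+2)r$, so $t\le r/8$. On the ball $B(x,t)$ we therefore have $r^{2-d}\le g/8$ and $\Phi\ge(2R)^{-1/2}$. The integral of $|y-w|^{2-d}$ over $y\in B(x,t)$ is largest when $w=x$. Hence
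$$\int_{B(x,t)}\psi\ge\int_{B(x,t)}(g-2H)\ge\Bigl(1-\frac14-2\|\nu\|\Bigr)\int_{B(x,t)}g\gtrsim R^2 .$$
Now \eqref{eq:green} gives $\Phi(x)-\EE[\Phi(X')]\gtrsim R^2R^{-5/2}=\Phi(x)$. That is, $\EE[\Phi(X')]\le e^{-c_2}\Phi(x)$ for some constant $c_2>0$.

It follows that $\Phi(X_{j\wedge T})e^{c_2N_z(j)}$ is a supermartingale, where $N_z(j)$ counts only the indices smaller than $j$. On $Q_0$ we have $(d+1)^{-1/4}\le\Phi\le\de^{-1/2}$. The claim follows by monotone convergence.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}.}]
We may assume that $X_0$ is not terminal. Continue the Brownian motion that carries the walk until it first hits $K_\de$, at a point $Z\in Q_0$. Let $\zeta$ be the center of a $\de$-cube containing $Z$. Then $|Z-\zeta|\le\sqrt d\,r(X_j)$ for all $j<T$. By the strong Markov property at $\tau_j$ and Lemma \ref{lem:hit},
$$\PP[\,j<T,\ |X_j-\zeta|\le A'r(X_j)]\ge c_1\PP[j<T].$$
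We sum over $j$, and let $z$ run over the $\de^{-d}$ centers of $\de$-cubes. Jensen's inequality and Claim \ref{cl:visits} give
$$c_1\EE[T]\le\EE[N_\zeta]\le\EE\bigl[\max_zN_z\bigr]\le\frac1{c_2}\log\sum_z\EE[e^{c_2N_z}]\lesssim\log\frac1\de .$$
The cost of a step is bounded by Lemma \ref{lem:cost}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:main}.}]
We use the skeletons of examples (1) and (3). The procedure of Lemma \ref{lem:cost} reaches every cube from its parent, so it suffices to answer a cube test in time $O(1)$ during such a descent.

For the boundary octree, record which children of cubes of $\cS$ are marked. A child that is not in $\cS$ is a $\de$-cube, or lies in $K$, or lies in $\Om$. So this determines all the answers.

For disjoint balls, a volume count shows that a cube $Q$ meets $O(1)$ balls of diameter greater than $\ell(Q)/2$. At each $Q\in\cS$ store the balls that meet it and have diameter in $(\ell(Q)/2,\ell(Q)]$. Record also the $\de$-cubes that meet a ball of diameter at most $\de$. These data and $\cS$ itself are built in time $O(m)$ per ball. During a descent we can now maintain the list of balls of diameter greater than $\ell(Q)$ that meet the current cube $Q$. The cube is marked exactly when this list is non-empty, or $Q$ is in $\cS$, or $Q$ is a recorded $\de$-cube, or $Q$ touches $\partial Q_0$.
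\end{proof}

\subsection{Logarithmic convergence: the case $d=2$}\label{sec:plane}

In the plane it is enough to allow jumps across annuli. We identify $\RR^2$ with $\mathbb C$ and measure progress by $\log h$, where $h$ is the density of the hyperbolic metric of $\Om$ of curvature $-1$. Thus $\Delta\log h=h^2$, and comparison with discs gives $2\le h\le2/\rho$. The relation between $h$ and the annuli contained in $\Om$ is due to Beardon and Pommerenke \cite{BePo}. We use the classical estimate for the twice punctured plane (see \cite{BePo,Hempel}): for distinct $\xi,\xi'\in K$ and $y\in\Om$,
\begin{equation}\label{eq:punctured}
h(y)\gtrsim\frac1{|y-\xi|\,\bigl(1+\bigl|\log(|y-\xi|/|\xi'-\xi|)\bigr|\bigr)} .
\end{equation}

Let $x\in\Om$ with $t=\rho(x)>\ve$, and let $\xi$ be a point of $K$ nearest to $x$. For $L>0$ put $s=te^{-L}$, $R=te^L$ and $A_L=\{s<|y-\xi|<R\}$. Say that $L$ \emph{passes} if $\rho(y_k)\ge R-s/8$ at the four points $y_k=\xi+i^kR$, and that $L$ \emph{fails} otherwise.

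\begin{claim}\label{cl:test}
If $L$ passes, then $\overline{A_L}\subset\Om$ and $e^L\le\sqrt2/\ve$. If $L$ fails, then there is $\xi'\in K$ with $|\log(|\xi'-\xi|/t)|\le L+3$.
\end{claim}

\begin{proof}
Let $w=|y-\xi|\in[s,R]$. For some $k$ the angle between $y-\xi$ and $y_k-\xi$ is at most $\pi/4$, and then
$$|y-y_k|^2\le R^2+w^2-\sqrt2\,Rw\le(R-w/5)^2 .$$
If $L$ passes, this gives $|y-y_k|<\rho(y_k)$, so $y\in\Om$. In particular $R\le\sqrt2$. If $L$ fails, some $\xi'\in K$ satisfies $|\xi'-y_k|<R-s/8$, and so $s/8<|\xi'-\xi|<2R$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:plane}.}]
At the current point $x$ we find $L\in\{1,2,4,\dots\}$ such that $2L$ fails, and either $L=1$ or $L$ passes. We start from the value used in the previous step, or from $1$ in the first step. If $2L$ passes, we double $L$ until $2L$ fails. Otherwise we halve $L$ as long as $L>1$ and $L$ fails.

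Let $V=B(x,t/2)$ if $L=1$, and $V=A_{L/2}$ if $L\ge2$. We move to the point $X'$ where Brownian motion from $x$ leaves $V$, and stop if $\rho(X')\le\ve$. For the annulus, conformal invariance gives
$$X'=\xi+(x-\xi)\exp\Bigl(\frac{iL}\pi\log\frac{1+\omega}{1-\omega}\Bigr),$$
with $\omega$ uniform on the unit circle.

For $y\in\overline V$ we have $|\log(|y-\xi|/t)|\le L$ and $|y-\xi|/3\le\rho(y)\le|y-\xi|$. Since $2L$ fails, Claim \ref{cl:test} and \eqref{eq:punctured} give $h(y)\gtrsim1/(L|y-\xi|)$. The reverse inequality follows from $h\le2/\rho$ when $L=1$. When $L\ge2$ it follows by comparison with the hyperbolic density of $A_L\subset\Om$, which is
$$\frac{\pi}{2L|y-\xi|}\,\sec\Bigl(\frac{\pi}{2L}\log\frac{|y-\xi|}t\Bigr).$$
Therefore
\begin{equation}\label{eq:hL}
h(y)\rho(y)\asymp h(y)|y-\xi|\asymp1/L\qquad\text{on }\overline V .
\end{equation}

Let $\tau$ be the exit time from $V$. By Dynkin's formula and \eqref{eq:hL},
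$$\EE[\log h(X')]-\log h(x)=\frac12\,\EE\int_0^\tau h(B_v)^2dv\gtrsim\frac1{L^2}\,\EE\int_0^\tau\frac{dv}{|B_v-\xi|^2}\gtrsim1 .$$
For the disc, the last inequality holds because $\EE[\tau]=t^2/8$. For the annulus the last expectation equals $L^2/4$, as one sees by applying Dynkin's formula to $\log^2(|y-\xi|/t)$. On the other hand $\rho\ge te^{-L}/3\gtrsim\ve^2$ on $\overline V$, so $0\le\log h\lesssim\log1/\ve$ along the walk. Hence the expected number of steps is $O(\log1/\ve)$.

The point $X'$ lies in the closures of two consecutive regions $V$. By \eqref{eq:hL}, consecutive values of $L$ are comparable. So each search for $L$ takes $O(1)$ queries, except for the first, which takes $O(\log 1/\ve)$.
\end{proof}

\section{Estimates for the image charges}\label{sec:estimates}

We return to $d\ge3$ and to the notation of Section \ref{sec:walk}.

\subsection{The hitting probability}

Write $\cE(\sigma,\sigma')=\int U^\sigma d\sigma'$ and $\cE(\sigma)=\cE(\sigma,\sigma)$. We use the following estimate of Benjamini, Pemantle and Peres \cite[Proposition 1.1]{BPP}. If $\sigma\neq0$ is a finite measure on a closed set $F$, then Brownian motion from $x$ hits $F$ with probability at least
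\begin{equation}\label{eq:martin}
\frac12\,\|\sigma\|^2\Big/\iint\frac{|z-x|^{d-2}}{|y-z|^{d-2}}\,d\sigma(y)\,d\sigma(z).
\end{equation}

\begin{proof}[{\bf Proof of Lemma \ref{lem:hit}.}]
If $r=1$, any $A\ge\sqrt d$ will do. Otherwise $W:=\sum_{Q\in\cW(2r)}a(Q)>\theta$.

We first spread the point charges over $K_\de$. A solid cube $L$ is either a $\de$-cube contained in $K_\de$, or is not $\kappa$-thin. In both cases there is a probability measure $\sigma_L$ on $K_\de\cap3L$ with $U^{\sigma_L}\lesssim\ell(L)^{2-d}$ everywhere. For $Q\in\cW(2r)$ let $\tilde\mu_Q=\sum_L\mu_Q(L)\sigma_L$, summed over the leaves of $\cT(Q)$. This measure is supported in $K_\de\cap3Q$.

We bound its energy as in \cite[Section 3]{PP}. For two leaves $L,L'$,
$$\cE(\sigma_L,\sigma_{L'})\lesssim\bigl(\ell(L)+\ell(L')+\dist(L,L')\bigr)^{2-d}.$$
For distant leaves this follows from the separation of the supports, and for close ones from the bound on the potential of the larger leaf. Let $R\supset L$ and $R'\supset L'$ be the smallest intersecting cubes of $\cT(Q)$ of equal side. Either $\ell(R)=\max(\ell(L),\ell(L'))$, or $\dist(L,L')\ge\ell(R)/2$. So $\cE(\sigma_L,\sigma_{L'})\lesssim\ell(R)^{2-d}$. A cube meets at most $3^d$ cubes of its own size, and Lemma \ref{lem:tree} gives
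\begin{equation}\label{eq:energy}
\cE(\tilde\mu_Q)\lesssim\sum_{\substack{\ell(R)=\ell(R')\\R\cap R'\ne\emptyset}}\mu_Q(R)\mu_Q(R')\ell(R)^{2-d}\lesssim\sum_R\mu_Q(R)^2\ell(R)^{2-d}=a(Q)\ell(Q)^{d-2},
\end{equation}
where $R,R'\in\cT(Q)$.

Let $\sigma=\sum_{Q\in\cW(2r)}\ell(Q)^{2-d}\tilde\mu_Q$, so that $\|\sigma\|=W$. Split the double integral in \eqref{eq:martin} according to pairs $Q,Q'$. If $4Q\cap4Q'=\emptyset$, the kernel is bounded by \eqref{eq:whitney}, and the pair contributes $O(a(Q)a(Q'))$. If $4Q\cap4Q'\ne\emptyset$, then $\ell(Q)\asymp\ell(Q')$, and each $Q$ has $O(1)$ such partners. By the Cauchy--Schwarz inequality for $\cE$ and \eqref{eq:energy}, such a pair contributes at most a constant times
$$\ell(Q)^{2-d}\cE(\tilde\mu_Q,\tilde\mu_{Q'})\lesssim a(Q)+a(Q').$$
The double integral is therefore $O(W^2+W)$. Since $W>\theta$, Brownian motion hits $\supp\sigma$ with probability at least some constant $2c_1$.

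The set $\supp\sigma\subset K_\de$ is within distance $16\sqrt d\,r$ of $x$. The probability of hitting it after leaving $B(x,Ar)$ is at most $(16\sqrt d/A)^{d-2}$, which is less than $c_1$ for large $A$. So with probability at least $c_1$ the motion hits $K_\de$ before leaving $B(x,Ar)$.
\end{proof}

\subsection{The cost of a step}

The measure $\nu$ may have a very large number of atoms, so we cannot afford to evaluate $f$. We sample from it by rejection, computing $f$ only as accurately as each decision requires.

We will use the following observation. For a point $y$ and $t\ge1$, the cubes $P$ with $y\in tP$ form a family closed under passing to parents, with $O(t^d)$ members in each generation. It can be listed in time $O(t^dm)$ by descending from $Q_0$. In particular, in time $O(m)$ we can decide whether $x$ is terminal and find $r$ and $\cW(r)$. The factors $v(P)$ in \eqref{eq:v} are updated during a descent. This gives the mass and the moments of $\mu_Q|_P$ at cost $O(1)$ per visited cube.

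For $Q\in\cW(r)$ define
$$J_Q=\sum_{P\in\cT(Q)}b_P\one_{3P},\qquad b_P=\mu_Q(P)\ell(P)^{1-d}.$$
The next claim turns into an algorithm the expansion of the square that underlies Wolff's inequality \cite{HW}. A procedure that is allowed to fail has \emph{output density} $q$ if, for each Borel set $E$, it returns a point of $E$ with probability $\int_Eq$.

\begin{claim}\label{cl:proposal}
There is a procedure with expected cost $O(m)$ and output density
$$q=\frac{\one_{x+[-2r,2r]^d}}{2(4r)^d}+\frac1{16\cdot15^d}\sum_{Q\in\cW(r)}\ell(Q)^{2-d}J_Q^2 .$$
The value of $q$ at any point can be computed in time $O(m)$.
\end{claim}

\begin{proof}
The last statement follows from the observation above, since the trees $\cT(Q)$ are disjoint.

Fix $Q$ and write $\mu=\mu_Q$. A \emph{random child} of a cube of $\cT(Q)$ that is not a leaf is a marked child chosen with probability proportional to its $\mu$-mass. Consider the following four stages.
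\begin{enumerate}[(i)]
\item Start at $Q$. At a cube $P$, stop with probability $a(P)$, and otherwise pass to a random child. The descent stops at $S$ with probability $v(S)a(S)\mu(S)/\|\mu\|=\mu(S)^2\ell(S)^{2-d}/\|\mu\|$.
\item Choose $S'$ uniformly among the $5^d$ translates of $S$ that tile $5S$. Fail if $S'\notin\cT(Q)$. Continue with probability $\mu(S)\mu(S')/(\mu(S)^2+\mu(S')^2)$, and fail otherwise. Let $(P,R)$ be $(S,S')$ or $(S',S)$ with equal probabilities. Each ordered pair $P,R\in\cT(Q)$ of equal side with $R\subset5P$ now has probability
$$\frac{\mu(P)\mu(R)\ell(P)^{2-d}}{2\cdot5^d\|\mu\|}.$$
\item Choose $i\ge1$ with probability $2^{-i-1}$, choose $i=0$ with probability $1/4$, and fail otherwise. Starting from $R$, pass $i$ times to a random child, failing if a leaf is reached too early. Call the resulting cube $P'$. The pair $(P,P')$ has probability
$$\frac{b_Pb_{P'}\ell(P')^d}{4\cdot5^d\|\mu\|}$$
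if $\ell(P')<\ell(P)$, and half of this if $\ell(P')=\ell(P)$.
\item Choose $y$ uniformly in $3P'$. Return $y$ if $y\in3P$, and fail otherwise.
\end{enumerate}
If $P,P'\in\cT(Q)$, $\ell(P')\le\ell(P)$, and $3P\cap3P'$ has positive volume, then the ancestor $R$ of $P'$ of side $\ell(P)$ lies in $5P$. So all such pairs occur. Expanding the square shows that the output density is $J_Q^2/(8\cdot15^d\|\mu\|)$. Each stage needs at most one descent.

Now run this procedure for $Q\in\cW(r)$ with probability $a(Q)/2$, return a uniform point of $x+[-2r,2r]^d$ with probability $1/2$, and fail otherwise. This is possible by \eqref{eq:radius}, and the output density is $q$ by Lemma \ref{lem:tree}(1).
\end{proof}

Write $I^\sigma(y)=\int|y-z|^{1-d}d\sigma(z)$ and $M=|\nabla g|+I^\nu$. Note that $|\nabla H|\le(d-2)I^\nu$.

\begin{claim}\label{cl:envelope}
If $1/2\le u(y)\le4$, then $M(y)^2/g(y)\lesssim q(y)$. Consequently $f\le C_*q$ everywhere, for a constant $C_*$.
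\end{claim}

\begin{proof}
Let $t=|y-x|$. Since $u(y)\ge1/2$, we have $t\le2r$. Call $Q\in\cW(r)$ \emph{near} if $y\in3Q$. Write $\nu=\nu_1+\nu_2$, where $\nu_1$ comes from the near cubes. By \eqref{eq:whitney} there are $O(1)$ near cubes, all with $\ell(Q)\asymp t$. If $Q$ is not near and $z\in Q$, then $|y-z|\ge\ell(Q)$, so $t\le9\sqrt d\,|y-z|$. By the choice of $\theta$,
$$U^{\nu_2}(y)\le g(y)/16,\qquad I^{\nu_2}(y)\lesssim t^{1-d}.$$
Since $H(y)\ge g(y)/4$, either $r^{2-d}\ge g(y)/16$ or $U^{\nu_1}(y)\ge g(y)/8$. In the first case $t\ge r/16$. In the second case $t^{1-d}\lesssim I^{\nu_1}(y)$, because $\nu_1$ is supported within distance $O(t)$ of $y$. In both cases
\begin{equation}\label{eq:M}
M(y)^2/g(y)\lesssim t^{-d}+t^{d-2}I^{\nu_1}(y)^2\lesssim r^{-d}+\sum_{Q\text{ near}}\ell(Q)^{2-d}I^{\mu_Q}(y)^2 .
\end{equation}

Let $Q$ be near and let $z$ be an atom of $\mu_Q$. Let $P$ be the smallest cube of $\cT(Q)$ with $z\in P$ and $y\in3P$. Then $|y-z|\ge\ell(P)/2$. Indeed, if $P$ is a leaf, then $z=z_P$, and $y\notin P$ by Claim \ref{cl:domain}. If it is not, then $y$ is outside the triple of the child containing $z$. It follows that $I^{\mu_Q}(y)\le2^{d-1}J_Q(y)$, and \eqref{eq:M} gives the first statement. The second holds because $f\lesssim M^2/g$ where $1<u<2$, and $f=0$ elsewhere.
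\end{proof}

To approximate $f$ we use a tree code with multipole expansions of fixed order \cite{BH,GR}.

\begin{claim}\label{cl:approx}
There are constants $k_0$ and $C'$ with the following property. For $k\ge k_0$, and for $y$ different from $x$ and from the atoms of $\nu$, one can compute in time $O(2^{kd}m)$ a number $f_k$ such that
$$|f_k-f(y)|\le C'2^{-k(d+1)}q(y).$$
\end{claim}

\begin{proof}
Descend in all the trees $\cT(Q)$, $Q\in\cW(r)$, stopping at $P$ if $P$ is a leaf or if $|y-z_P|\ge2^k\sqrt d\,\ell(P)$. We visit $O(2^{kd})$ cubes in each generation. The contribution of a leaf to $H(y)$ and $\nabla H(y)$ is computed exactly. For the other stopping cubes, replace $|y-z|^{2-d}$ and its gradient in $y$ by their Taylor polynomials of degree $d$ in $z$ about $z_P$, and integrate using the stored moments. With $\eta_k=2^{-k(d+1)}$, the remainders on $P$ are $O(\eta_k|y-z|^{2-d})$ and $O(\eta_k|y-z|^{1-d})$. We obtain a number $H_k$ and a vector $V_k$ with
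$$|H_k-H(y)|\lesssim\eta_kH(y),\qquad|V_k-\nabla H(y)|\lesssim\eta_kI^\nu(y).$$
Choose $k_0$ so that the first error is at most $H(y)/2$. Let $f_k$ be given by \eqref{eq:density}, with $u_k=g(y)/H_k$ and $V_k$ in place of $u$ and $\nabla H$.

We have $\frac23u(y)\le u_k\le2u(y)$. So if $u(y)\notin[1/2,4]$, then $f_k=f(y)=0$. Otherwise $|u_k-u(y)|\lesssim\eta_k$. Since $p$ is Lipschitz on $\RR$, this gives $|f_k-f(y)|\lesssim\eta_kM(y)^2/g(y)$, and Claim \ref{cl:envelope} applies.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lem:cost}.}]
In one trial we run the procedure of Claim \ref{cl:proposal}. If it returns a point $y$, we choose $\chi$ uniformly in $[0,C_*q(y)]$ and accept $y$ when $\chi<f(y)$. A trial has output density $f/C_*$. Hence the first accepted point has density $f$, and the expected number of trials is $C_*$.

We decide whether $\chi<f(y)$ by successive approximation, as in the series method \cite[Chapter IV]{Devroye}. Compute $f_k$ for $k=k_0,k_0+1,\dots$ until $|\chi-f_k|>C'2^{-k(d+1)}q(y)$. At that moment $\chi<f(y)$ if and only if $\chi<f_k$. Given $y$, the probability that $f_{k+1}$ is needed is $O(2^{-k(d+1)})$. The expected cost of a trial is therefore at most a constant times
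$$m+\sum_{k\ge k_0}2^{-k(d+1)}\,2^{(k+1)d}\,m\lesssim m. \qedhere$$
\end{proof}

\section{Lower bounds: hidden obstacles}\label{sec:lower}

In both proofs we add obstacles that Brownian motion has a good chance to hit, and that only a few queries can detect. We then run the algorithm on the two domains with the same random choices. The runs coincide until some query receives different answers.

\subsection{Optimality of the WoS on every domain}

\begin{proof}[{\bf Proof of Theorem \ref{thm:lower}(a).}]
Here the constants depend on $d$ and $\beta$. We may assume that $\rho(x)>4\ve$. Let $\Om_t=\{\rho>t\}$, and let $G$ be the Green function of $\Om_\ve$. Realize the WoS along a Brownian path. A step from $y\in\Om_{4\ve}$ has mean duration comparable to $\rho(y)^2$, and during the step $\rho(y)/2\le\rho(B_t)\le3\rho(y)/2$. Hence
\begin{equation}\label{eq:wos}
\EE[T_{4\ve}]\lesssim\int_{\Om_{2\ve}}\frac{G(x,z)}{\rho(z)^2}\,dz .
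\end{equation}

For $z\in\Om_{2\ve}$ let $F_z\subset\Om_\ve$ be the closed ball of radius $\rho(z)/10$ about $z$. If $x\in F_z$, then $|z-x|\le\rho(x)/9$, so these $z$ contribute $O(1)$ to \eqref{eq:wos}. Let $E$ be the set of the remaining $z\in\Om_{2\ve}$. For $z\in E$ let $w(z)$ be the probability that Brownian motion from $x$ hits $F_z$ before leaving $\Om_\ve$. By the strong Markov property $G(x,z)\lesssim w(z)\rho(z)^{2-d}$. Thus
\begin{equation}\label{eq:wos2}
\EE[T_{4\ve}]\lesssim1+\int_Ew(z)\,\frac{dz}{\rho(z)^d}.
\end{equation}

Fix $z\in E$. The function $\min(\beta\rho,\dist(\cdot,F_z))$ is a $\beta$-estimate for the domain $\Om\setminus F_z$. It differs from $\beta\rho$ at $y$ only if $\dist(y,F_z)<\beta\rho(y)$, in which case we say that $y$ \emph{sees} $z$. An $\ve$-sample for $\Om\setminus F_z$ lies in $\Om_\ve$ with probability at least $w(z)$, because the motion is stopped no later than it hits $F_z$. An $\ve$-sample for $\Om$ never lies in $\Om_\ve$. So with probability at least $w(z)$, the run on $\Om$ queries a point that sees $z$.

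If $y$ sees $z$, then $|y-z|<\beta\rho(y)+\rho(z)/10$. Since $\rho$ is $1$-Lipschitz, this implies
$$(1-\beta)\rho(y)/2\le\rho(z)\le3\rho(y),\qquad|y-z|\le2\rho(y).$$
The points seen by one query therefore have measure $O(1)$ with respect to $\rho(z)^{-d}dz$. By Fubini's theorem, the integral in \eqref{eq:wos2} is at most a constant times the expected number of queries on $\Om$.
\end{proof}

\subsection{Exact queries and approximate samples}

We start from a grid of tiny obstacles, like the one in the examples of \cite{BB}, and use it to hide a few larger ones.

\begin{proof}[{\bf Proof of Theorem \ref{thm:lower}(b).}]
Let $n$ be a large multiple of $4$ with $\ve<1/(8n)$, to be chosen below. Divide $Q_0$ into $N=n^d$ equal cells. Let $\Om^0$ be $(0,1)^d$ with a closed ball of radius $\ve$ removed at the center of each cell. We start at $x=(1/2,\dots,1/2)$. To obtain a random domain $\Om^1$, enlarge each ball in $[1/4,3/4]^d$ to radius $1/(4n)$, independently with probability $n^{-2}$. Let $F$ be the union of the enlarged balls, and let $D=(1/8,7/8)^d$.

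Let $\sigma$ give mass $n^{2-d}$, uniformly spread, to each enlarged sphere. The number of these spheres is binomial with mean $2^{-d}n^{d-2}$, so $\|\sigma\|\ge2^{-d-1}$ with probability at least $3/4$ for large $n$. Summing over the centers $z,z'$ of the cells, we get
$$\EE[\cE(\sigma)]\lesssim n^{d-2}\,n^{4-2d}\,n^{d-2}+n^{-4}\,n^{4-2d}\sum_{z\ne z'}|z-z'|^{2-d}\lesssim1 .$$
By Markov's inequality, $\capa F\ge\|\sigma\|^2/\cE(\sigma)\gtrsim1$ with probability at least $1/2$. The Green function of $D$ with pole $x$ is bounded below on $[1/4,3/4]^d$. Hence Brownian motion hits $F$ before leaving $D$ with probability at least a constant times $\capa F$. On this event an $\ve$-sample for $\Om^1$ lies in $D$. Averaged over $\Om^1$, it therefore lies in $D$ with probability at least $8\eta$, for some $\eta=\eta(d)>0$.

An $\ve$-sample for $\Om^0$ can lie in $D$ only if Brownian motion comes within $2\ve$ of a center. This has probability at most
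$$\sum_z\bigl(2\ve/|x-z|\bigr)^{d-2}\lesssim n^d\ve^{d-2}.$$
Choose $n\asymp\ve^{2/d-1}$ so that this probability is at most $\eta$. For small $\ve$ this choice meets the conditions imposed on $n$ above.

The output of the algorithm is in $D$ with probability at most $2\eta$ on $\Om^0$, and at least $7\eta$ on $\Om^1$. So the two runs differ with probability at least $5\eta$.

The answer to each query depends on the radii of only $O(1)$ balls, determined by the query. For a nearest point query, with ties broken lexicographically, these are the balls centered within $\sqrt d/n$ of the query point. A cube of side less than $1/n$ meets $O(1)$ cells, and any larger cube contains a center and so is always marked. The run on $\Om^0$ is independent of the enlargements. If it makes $k$ queries on average, then the runs differ with probability $O(kn^{-2})$. Therefore $k\gtrsim n^2\asymp(1/\ve)^{2-4/d}$.
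\end{proof}

\end{document}
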